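\documentclass[11pt,twoside,a4paper]{article}
\usepackage{amsmath,amssymb,latexsym}
\usepackage[T1]{fontenc}
\usepackage[english]{babel}

\newcommand{\ta}{\begin{picture}(6,4)(-3,-1)\put(0,0){\circle*{2}}\end{picture}}
\newcommand{\tb}{\begin{picture}(6,8)(-3,-1)\multiput(0,0)(0,6){2}{\circle*{2}}\put(0,0){\line(0,1){6}}\end{picture}}
\newcommand{\tc}{\begin{picture}(6,12)(-3,-1)\multiput(0,0)(0,5){3}{\circle*{2}}\put(0,0){\line(0,1){10}}\end{picture}}
\newcommand{\tv}{\begin{picture}(12,9)(-6,-1)\put(0,0){\circle*{2}}\put(-3.65,0){$\vee$}\multiput(-3,7)(6,0){2}{\circle*{2}}\end{picture}}
\newcommand{\h}{{\cal H}}
\newcommand{\PP}{{\cal P}}
\newcommand{\q}{\mathbf{q}}
\newcommand{\Inv}{\mathrm{Inv}}

\newtheorem{defi}{\indent Definition}
\newtheorem{lemma}[defi]{\indent Lemma}
\newtheorem{cor}[defi]{\indent Corollary}
\newtheorem{theo}[defi]{\indent Theorem}
\newtheorem{prop}[defi]{\indent Proposition}

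\title{The quantized Hopf algebras of planar forests and plane posets, and their dual bases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

ABSTRACT The infinitesimal Hopf algebra of planar forests and the non-commutative Connes-Kreimer Hopf algebra are the members $q=0$ and $q=1$ of a family of self-dual braided Hopf algebras. For $q=0$, Foissy expressed the pairing by the Tamari order and the dual basis by a M\"obius inversion. We extend both results to every $q$. The dual basis is given by a closed formula, valid for decorated forests and for a matrix of parameters, and free of cancellations when the decorations are distinct. For plane posets, we obtain the dual basis as a sum over $0$-$1$ matrices. We also prove that their four-parameter deformation is self-dual outside an explicit set, which is countable up to rescaling.\\

KEY-WORDS Connes-Kreimer Hopf algebra, dual basis, Tamari poset, plane poset, weak order.\\

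AMS CLASSIFICATION 16T30, 05C05, 06A07

\tableofcontents

\section*{Introduction}

The algebra $\h$ of planar rooted forests carries two classical coproducts. Admissible cuts give the non-commutative Connes-Kreimer Hopf algebra \cite{F02,Holtkamp}, and left-admissible cuts give an infinitesimal Hopf algebra \cite{FInf}; see \cite{CV} for a recent treatment of both. They are the values $q=1$ and $q=0$ of a braided coproduct $\Delta_q$, which comes with a Hopf pairing \cite{F03}; see also \cite{GL}. The basis $(f_G)$ dual to the basis of forests describes the isomorphism from the graded dual of $\h$ to $\h$, and contains a basis of the primitive elements.

For $q=0$, Foissy determined both the pairing and this basis \cite[theorem 37 and corollary 39]{FInf}:
\begin{equation}\label{E0}
\langle F,G\rangle=\left\{\begin{array}{l}1\mbox{ if }m(F)\leq G,\\0\mbox{ otherwise,}\end{array}\right.
\hspace{1cm} f_G=\sum_{F\leq m(G)}\mu(F,m(G))F.
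\end{equation}
Here $\leq$ is the Tamari order, $\mu$ its M\"obius function and $m$ its decreasing involution. He then computed $f_G$ inductively with operads \cite{FOp}, and extended the description of the pairing to plane posets and the weak order \cite{FBr}. All these results concern infinitesimal coproducts, for which at most one bijection between the vertices contributes to a value of the pairing. For $q\neq 0$, up to $n!$ bijections contribute in weight $n$. The dual basis is then obtained by inverting a combinatorially defined Gram matrix \cite{F02} and, to our knowledge, no closed formula for this inverse was available.

We here extend (\ref{E0}) to all values of $q$. The pairing $\langle F,G\rangle$ is a $q$-enumeration of the linear extensions of $F$ which satisfy an inequality in the Tamari poset (theorem \ref{pairing}). Our main result is the formula
$$f_G=\sum_{(A,C)}(-1)^{|A|+|C|}\,q_C\,G^{A,C},$$
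where $C$ is any set of edges of $G$, $A$ is a set of leftmost edges disjoint from $C$, $q_C$ is a monomial and $G^{A,C}$ is an explicit forest (theorem \ref{main}). It holds for decorated forests and any matrix of parameters, and no two terms can be combined if the decorations are distinct. Grouping the terms, $f_G$ is a signed sum of M\"obius sums over Tamari intervals, one for each cut $C$ of $G$, and (\ref{E0}) is the contribution of the empty cut (corollary \ref{moebius}). For $q=1$, this gives a closed formula for a basis of the primitive elements of the non-commutative Connes-Kreimer Hopf algebra. It also shows that the proportion of non-zero entries of the inverse Gram matrix decays exponentially (corollary \ref{sparse}).

We then turn to the deformation of the Hopf algebra of plane posets with four parameters $q_1,\ldots,q_4$, defined in \cite{FDef}. It is shown there that the pairing is non-degenerate if $q_2=0$ and $q_1\neq0$, and consequently for generic parameters; the paper \cite{FBr} deals with the parameters $(q_1,0,1,0)$. We compute the dual basis whenever $q_2=0$ and $q_1\neq 0$ (theorem \ref{posets}). Finally, we prove that the general case is isomorphic to this one, unless $(q_1,q_2)$ or $(q_3,q_4)$ is zero, or $q_1/q_2$ and $q_3/q_4$ are both roots of unity (theorem \ref{four}). Some of the remaining parameters are true exceptions, and we do not classify them.\\

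The first section fixes the conventions on forests and on their pairing, and contains no new result. The second one treats the Tamari order and the dual basis of forests. Plane posets are studied in the third section.\\

{\bf Notation.} The base field $K$ is arbitrary, and $0^0=1$. A total order on a finite set is identified with the word listing its elements.

\section{Recalls on planar forests}

\subsection{Positions of the vertices and Tamari order}

Forests are planar and rooted, with the roots at the bottom. The weight is the number of vertices, the empty forest is $1$, the product is the concatenation, and $B^+(F)$ is the tree obtained by adding a common root to $F$. The roots of a forest are considered as siblings. The {\it first child} of a vertex is its leftmost child.

If $x\neq y$ are two vertices, then $x$ is either {\it above} $y$ (a descendant of $y$), {\it below} $y$, {\it left of} $y$, or {\it right of} $y$. Each of these four relations is transitive. If $x$ is left of $y$, then every vertex above $x$ is left of $y$, and $x$ is left of every vertex above $y$. Any set $U$ of vertices of $F$ defines a forest $F_{\mid U}$ with the same relative positions. In the {\it postorder} of $F$, $x$ comes before $y$ if $x$ is above or left of $y$. This order is total, so a forest has no non-trivial automorphism.

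A {\it labelled forest} on a finite set $V$ is a forest whose set of vertices is $V$; forests are isomorphism classes of labelled forests. In the labelled setting, we write $B_r(F)$ for $B^+(F)$ with root $r$, and $\bullet_r=B_r(1)$.

The Tamari order $\leq$ on the forests of weight $n$ is generated by the following increasing move: the first child of a vertex $p$ becomes, with its subtree, the sibling immediately left of $p$ \cite[definition 25 and theorem 31]{FInf}. We shall use its classical description \cite{HT}; see also \cite[section 2.4]{FBr}, up to a reflection. If the vertices of $F$ and $G$ are identified by their postorders, then:
\begin{equation}\label{E1}
F\leq G\;\Longleftrightarrow\;\mbox{for all $x,y$, if $x$ is above $y$ in $G$, then $x$ is above $y$ in $F$}.
\end{equation}
The involution $m$ is given by $m(1)=1$ and $m(B^+(F_1)F_2)=B^+(m(F_2))m(F_1)$.

\subsection{Quantized coproduct and pairing}

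Let ${\cal D}$ be a finite set and $q=(q_{d,e})_{d,e\in{\cal D}}$ a matrix with entries in $K$. The vertices are decorated by ${\cal D}$, and $q_{x,y}$ stands for the entry indexed by the decorations of the vertices $x$ and $y$. In the {\it undecorated case}, ${\cal D}$ has one element and $q$ is a scalar. Let $\h$ be the algebra spanned by the decorated forests.

Let $G$ be a labelled forest on $V=U\sqcup W$. We put $\chi_G(U,W)=0$ if a vertex of $U$ is above a vertex of $W$. Otherwise, $\chi_G(U,W)$ is the product of the $q_{x,y}$ for $x\in U$, $y\in W$ and $x$ left of $y$. The coproduct is:
$$\Delta_q(G)=\sum_{V=U\sqcup W}\chi_G(U,W)\,G_{\mid W}\otimes G_{\mid U}.$$
If all the parameters are equal to $1$, this is the sum over admissible cuts. If they are all zero, the remaining sets $W$ are the biideals, and we find the coproduct of \cite[proposition 12]{FInf}.

\begin{defi}\label{bracket}
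\textnormal{Let $F,G$ be labelled forests on the same decorated set. They are {\it compatible} if, whenever $x$ is below $y$ in one of them, $x$ is left of $y$ in the other. In this case, $[F,G]$ is the product of the $q_{x,y}$ over the pairs such that $x$ is left of $y$ in both forests. Otherwise, $[F,G]=0$. For any two forests, we put:
$$\langle F,G\rangle=\sum_\sigma[F,\sigma(G)],$$
where $\sigma$ runs over the decoration-preserving bijections from the vertices of $G$ to those of $F$.}
\end{defi}

The bracket is a product of factors, one for each pair of vertices, which only depend on the positions of this pair in $F$ and in $G$. The bracket and the pairing are symmetric, and we extend them bilinearly.

\begin{lemma}\label{product}
Let $F_1$, $F_2$, $G$ be labelled forests on $U$, $W$, $U\sqcup W$. Then:
$$[F_1F_2,G]=\chi_G(U,W)\,[F_1,G_{\mid U}]\,[F_2,G_{\mid W}].$$
\end{lemma}

{\bf Proof.} If $x\in U$ and $y\in W$, then $x$ is left of $y$ in $F_1F_2$. The factor of this pair is $0$ if $x$ is above $y$ in $G$, $q_{x,y}$ if $x$ is left of $y$ in $G$, and $1$ in the two other cases. $\Box$\\

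{\bf Remark.} Lemma \ref{product} gives the Hopf property:
\begin{equation}\label{E2}
\langle xy,z\rangle=\langle y\otimes x,\Delta_q(z)\rangle\mbox{ for all }x,y,z\in\h.
\end{equation}
Moreover, $[B_r(F),G]$ is zero unless $G=\bullet_rG'$, and is then equal to $[F,G']$. With $\langle 1,G\rangle=\delta_{1,G}$, these rules determine the pairing. So for $q=0$ it is the pairing of \cite[theorem 19]{FInf}, and for $q=1$ it is the pairing of \cite{F02}, after a reflection of both forests.

\section{The dual basis of forests}

\subsection{The pairing and the Tamari order}

This subsection deals with the undecorated case. A {\it linear extension} of a labelled forest $F$ is a total order $\ell$ on its vertices such that $x$ is before $y$ whenever $x$ is below $y$. Let $i(\ell)$ be the number of pairs such that $x$ is before $y$ in $\ell$ and left of $y$ in $F$. For any vertex $y$, let $R(y)$ be the longest factor of $\ell$ which ends just before $y$ and whose letters are all right of $y$ in $F$.

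If $x\in R(y)$, then $R(x)\subseteq R(y)$ by transitivity. So there is a unique forest $T(F,\ell)$, with postorder $\ell$, in which the vertices above $y$ are the letters of $R(y)$ for all $y$. Indeed, writing $\ell=\ell'R(y)y$, it is $T'B_y(T'')$, where $T'$ and $T''$ are built inductively from the words $\ell'$ and $R(y)$.

\begin{theo}\label{pairing}
Let $F,G$ be forests of the same weight. Then:
$$\langle F,G\rangle=\sum_{\substack{\ell\mbox{\scriptsize\ linear extension of }F\\ T(F,\ell)\leq G}}q^{i(\ell)}.$$
\end{theo}

{\bf Proof.} For any total order $\ell$ on the vertices of $F$, let $G_\ell$ be the labelling of $G$ with postorder $\ell$. Then $\langle F,G\rangle=\sum_\ell[F,G_\ell]$.

Assume that $F$ and $G_\ell$ are compatible. If $x$ is below $y$ in $F$, it is left of $y$ in $G_\ell$, so $\ell$ is a linear extension. The vertices above $y$ in $G_\ell$ form a factor of $\ell$ ending just before $y$, and they are right of $y$ in $F$. So they belong to $R(y)$, and $T(F,\ell)\leq G$ by (\ref{E1}).

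Conversely, let $\ell$ be a linear extension with $T(F,\ell)\leq G$. If $x$ is above $y$ in $G_\ell$, then $x\in R(y)$, so $y$ is left of $x$ in $F$. Consequently, if $x$ is before $y$ in $\ell$ and is below or left of $y$ in $F$, it cannot be above $y$ in $G_\ell$, so it is left of $y$ in $G_\ell$. This proves the compatibility, and also that $[F,G_\ell]=q^{i(\ell)}$. $\Box$\\

{\bf Remark.} The only linear extension with $i(\ell)=0$ is the reverse postorder. If $F=B_r(F_1)F_2$, it lists $F_2$, then $r$, then $F_1$; the letters of $R(r)$ are the vertices of $F_2$, and no $R(y)$ contains $r$. By induction, $T(F,\ell)=m(F)$. So $q=0$ gives the first formula of (\ref{E0}).

\subsection{Marked forests}

We return to decorated forests and to a matrix of parameters. An edge is identified with its upper vertex.

\begin{defi}\label{marking}
\textnormal{Let $G$ be a labelled forest on $V$. A {\it marking} of $G$ is a pair $(A,C)$ of disjoint sets of non-root vertices, such that every element of $A$ is a first child.
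\begin{enumerate}
\item The {\it anchor} $\alpha(v)\in V\sqcup\{0\}$ of a vertex $v$ is defined from the roots upwards:
$$\alpha(v)=\left\{\begin{array}{ll}
0&\mbox{if $v$ is the leftmost root},\\
\mbox{the parent of }v&\mbox{if }v\in C,\\
\mbox{the sibling immediately left of }v&\mbox{if it exists and }v\notin C,\\
\mbox{the anchor of the parent of }v&\mbox{if $v$ is a first child and }v\notin C.
\end{array}\right.$$
\item The labelled forest $G^{A,C}$ on $V$ is defined as follows. If $v$ has a first child in $G$ and this child belongs to $A$, then this child is the parent of $v$ in $G^{A,C}$. Otherwise, the parent of $v$ is $\alpha(v)$, the value $0$ meaning that $v$ is a root. Siblings are arranged from left to right according to the reverse postorder of $G$.
\item The monomial $q_C$ is the product of the $q_{x,y}$ over the pairs $(x,y)$ such that, in $G$, $y$ is above $x$, and $x$ has a child $c\in C$ with $y$ not left of $c$.
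\end{enumerate}}
\end{defi}

The fact that $G^{A,C}$ is a forest is part of lemma \ref{recursion}. We can now state the main result.

\begin{theo}\label{main}
For any matrix $q$, the pairing is non-degenerate, and the dual basis of the basis of forests is given by:
\begin{equation}\label{E3}
f_G=\sum_{(A,C)\mbox{\scriptsize\ marking of }G}(-1)^{|A|+|C|}\,q_C\,G^{A,C}.
\end{equation}
Moreover, the labelled forests $G^{A,C}$ are pairwise distinct. So, if the decorations of $G$ are distinct, each forest appears at most once in (\ref{E3}).
\end{theo}

{\bf Example.} Let $G=\tc$ be undecorated, with vertices $1,2,3$ from the root to the leaf. It has nine markings:
$$\begin{array}{c|ccccccccc}
A&\emptyset&\{2\}&\{3\}&\{2,3\}&\emptyset&\{2\}&\emptyset&\{3\}&\emptyset\\
C&\emptyset&\emptyset&\emptyset&\emptyset&\{3\}&\{3\}&\{2\}&\{2\}&\{2,3\}\\ \hline
G^{A,C}&\ta\ta\ta&\tb\ta&\ta\tb&\tc&\ta\tb&\tv&\tv&\tc&\tc\\
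\mbox{coefficient}&1&-1&-1&1&-q&q&-q^2&q^2&q^3
\end{array}$$

The proof uses a grafting operation. The {\it left branch} of a forest is the set of the vertices which have no vertex on their left. Let $X$ and $F$ be labelled forests on disjoint sets, and let $r$ be on the left branch of $F$. We denote by $X\searrow_rF$ the forest in which the roots of $X$ become, in their order, the first children of $r$. The two graftings of \cite{FOp} are the cases where $r$ is a root or a leaf.

\begin{lemma}\label{graft}
Let $X$, $F$, $L$ be labelled forests on $U$, $W$, $U\sqcup W$, and let $r$ be on the left branch of $F$. Then:
$$[X\searrow_rF,L]=\left\{\begin{array}{ll}[XF,L]&\mbox{if $r$ is left of every vertex of $U$ in $L$},\\0&\mbox{otherwise}.\end{array}\right.$$
\end{lemma}

{\bf Proof.} Every vertex of $U$ is above $r$ in $X\searrow_rF$, which gives the second case. Assume that $r$ is left of every vertex of $U$ in $L$. We may also assume that $F$ and $L_{\mid W}$ are compatible, as both brackets vanish otherwise.

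As $r$ is on the left branch, the positions in $X\searrow_rF$ and in $XF$ only differ for the pairs $(x,y)$ such that $x\in U$, and $y=r$ or $y$ is below $r$ in $F$. For these, $x$ is above $y$ in the first forest and left of $y$ in the second. By compatibility, $y=r$ or $y$ is left of $r$ in $L$, so $y$ is left of $x$ in $L$. Hence such a pair has the factor $1$ in both brackets. $\Box$\\

{\bf Notations.} Let $\varphi_G$ be the right-hand side of (\ref{E3}), seen as a linear combination of labelled forests. Let $q(r,X)$ be the product of the $q_{r,y}$ over the vertices $y$ of $X$.

\begin{lemma}\label{recursion}
Let $G\neq 1$ be a labelled forest, with leftmost root $r$. For any marking, $G^{A,C}$ is a forest and $r$ is on its left branch. Moreover:
\begin{enumerate}
\item If $G=tG'$, with $t$ a tree and $G'\neq 1$, then $\varphi_G=\varphi_{G'}\searrow_r\varphi_t$.
\item If $G=B_r(t_1\ldots t_k)$, where $k\geq 1$ and $t_i$ is a tree with root $r_i$, then:
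\begin{eqnarray*}
\varphi_G&=&\bullet_r\,\varphi_{t_1\ldots t_k}-\bullet_r\searrow_{r_1}\varphi_{t_1\ldots t_k}\\
&&-\sum_{j=0}^{k-1}q(r,t_{j+1}\ldots t_k)\;\varphi_{t_{j+1}\ldots t_k}\searrow_r\varphi_{B_r(t_1\ldots t_j)}.
\end{eqnarray*}
\end{enumerate}
\end{lemma}

{\bf Proof.} We use an induction on the weight, the case of one vertex being clear. If $X$ is a marked forest, $X^*$ denotes the forest given by definition \ref{marking}-2.

\begin{enumerate}
\item A marking of $G$ is a marking of $t$ together with a marking of $G'$, and the signs and monomials multiply. The anchors are the same as in $t$ and $G'$, except that the anchor $0$ of $G'$ is replaced by $r$. The vertices of $G'$ precede those of $t$ in the reverse postorder. So $G^*=G'^*\searrow_rt^*$.

\item We separate the markings into two types.

Assume that no child of $r$ is in $C$. Such a marking is a marking of $G'=t_1\ldots t_k$, with the same monomial, together with the choice of whether $r_1\in A$. As $\alpha(r_1)=\alpha(r)=0$, the anchors of $G'$ do not change, and $r$ is first in the reverse postorder. So $G^*=\bullet_rG'^*$ if $r_1\notin A$, and $G^*=\bullet_r\searrow_{r_1}G'^*$ if $r_1\in A$. This gives the first two terms.

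Assume now that $r_{j+1}$ is the rightmost child of $r$ which belongs to $C$. We put $t=B_r(t_1\ldots t_j)$ and $G'=t_{j+1}\ldots t_k$. None of $r_{j+1},\ldots,r_k$ is in $A$, so such a marking is an arbitrary marking of $t$ together with an arbitrary marking of $G'$. Its coefficient is the product of their coefficients by $-q(r,G')$. Again the anchors do not change, except that the anchor $0$ of $G'$ is replaced by $r$. The vertices of $G'$ precede the vertices of $t$ other than $r$ in the reverse postorder. So $G^*=G'^*\searrow_rt^*$, which gives the term of index $j$.
\end{enumerate}
In each case, the graftings are defined by the induction hypothesis, and the result is a forest with $r$ on its left branch. $\Box$\\

{\bf Proof of theorem \ref{main}.}

{\it First step.} We prove that $[\varphi_G,L]=\delta_{G,L}$ for all labelled forests $G,L$ on the same set, by induction on the weight $n$. This is clear if $n\leq 1$.

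Let $G=tG'$, with $G'\neq1$ and $t$ a tree with root $r$. Let $U$ and $W$ be the sets of vertices of $G'$ and $t$. By lemmas \ref{recursion}, \ref{graft} and \ref{product} and the induction hypothesis, $[\varphi_G,L]$ is zero unless $L_{\mid U}=G'$, $L_{\mid W}=t$ and $r$ is left of every vertex of $U$ in $L$; its value is then $\chi_L(U,W)$. These three conditions mean that $L=tG'$, and in this case $\chi_L(U,W)=1$.

Now let $G=B_r(t_1\ldots t_k)$. For $0\leq j\leq k$, we put $L_j=B_r(t_1\ldots t_j)t_{j+1}\ldots t_k$, so that $L_k=G$. The two formulas of lemma \ref{recursion} give:
\begin{equation}\label{E4}
\bullet_r\,\varphi_{t_1\ldots t_k}-\bullet_r\searrow_{r_1}\varphi_{t_1\ldots t_k}=\sum_{j=0}^kq(r,t_{j+1}\ldots t_k)\,\varphi_{L_j}.
\end{equation}
We compute the bracket of the left-hand side with $L$. By lemmas \ref{graft} and \ref{product} and the induction hypothesis, it is zero unless $r$ is a root of $L$, the deletion of $r$ in $L$ gives $t_1\ldots t_k$, and $r_1$ is not left of $r$ in $L$. The first two conditions mean that
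$$L=t_1\ldots t_iB_r(t_{i+1}\ldots t_j)t_{j+1}\ldots t_k,\hspace{1cm}0\leq i\leq j\leq k,$$
and the third one means that $i=0$. The bracket is then $q(r,t_{j+1}\ldots t_k)$. Therefore:
$$\sum_{j=0}^kq(r,t_{j+1}\ldots t_k)\left([\varphi_{L_j},L]-\delta_{L_j,L}\right)=0.$$
If $j<k$, then $L_j$ has at least two trees, so its term vanishes by the preceding case. The term $j=k$ has coefficient $1$, so $[\varphi_G,L]=\delta_{G,L}$.\\

{\it Second step.} Let $f_G$ be the image of $\varphi_G$ in $\h$. By the first step, $\langle f_G,L\rangle=\sum_\sigma[\varphi_G,\sigma(L)]$ is the number of isomorphisms from $L$ to $G$, that is to say $\delta_{G,L}$. So the Gram matrix is invertible in each weight and $(f_G)$ is the dual basis.\\

{\it Last step.} We recover $(A,C)$ from $G$ and $G^{A,C}$. By induction on the height, $\alpha(v)$ is $0$, or is below or left of $v$ in $G$. In particular, it is neither $v$ nor a child of $v$. So the first child $v'$ of $v$ is in $A$ if, and only if, it is the parent of $v$ in $G^{A,C}$: this determines $A$. If $v'\in A$, then $\alpha(v)=\alpha(v')$. For all the other vertices $v$, $\alpha(v)$ is read from the parent of $v$ in $G^{A,C}$. This determines $\alpha$, from the leaves downwards. Finally, $v\in C$ if, and only if, $\alpha(v)$ is the parent of $v$ in $G$. $\Box$\\

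{\bf Remark.} For $q=1$, $\h$ is a free dendriform algebra and its primitive elements form a free brace algebra \cite{F02,Ronco}. Relation (\ref{E4}) was suggested by Ronco's expression of the braces in terms of the dendriform products \cite{Ronco}.\\

{\bf Examples.} In the undecorated case, in weights $2$ and $3$:
$$\begin{array}{|rcl|}
\hline
f_{\ta\ta}&=&\tb\\
f_{\tb}&=&\ta\ta-(1+q)\,\tb\\
f_{\ta\ta\ta}&=&\tc\\
f_{\ta\tb}&=&\tv-(1+q)\,\tc\\
f_{\tb\ta}&=&\tb\ta-q\,\tv-\tc\\
f_{\tv}&=&\ta\tb-q\,\tb\ta+(q^2-1)\,\tv+(q-q^2)\,\tc\\
f_{\tc}&=&\ta\ta\ta-\tb\ta-(1+q)\,\ta\tb+(q-q^2)\,\tv+(1+q^2+q^3)\,\tc\\[1mm]
\hline
\end{array}$$
With repeated decorations, several markings can give the same forest, and their terms can cancel: see the coefficient $q-q^2$ for $q=1$.

\subsection{Application to M\"obius inversion}

We consider the undecorated case. A {\it cut} of $G$ is any set $C$ of non-root vertices. Let $A_C$ be the set of the first children which are not in $C$. We put $m_C(G)=G^{\emptyset,C}$ and $l_C(G)=G^{A_C,C}$.

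\begin{cor}\label{moebius}
For any forest $G$, $m_\emptyset(G)=m(G)$ and:
$$f_G=\sum_{C\mbox{\scriptsize\ cut of }G}(-1)^{|C|}\,q_C\sum_{l_C(G)\leq F\leq m_C(G)}\mu(F,m_C(G))\,F.$$
The term $C=\emptyset$ is the element $f_G$ of (\ref{E0}).
\end{cor}

{\bf Proof.}

{\it First step.} Let $E$ be a labelled forest, and let $S(E)$ be the set of its vertices $v$ which have a sibling $v^+$ immediately on their right. For $S\subseteq S(E)$, let $E_S$ be the forest in which each $v\in S$ becomes the first child of $v^+$. It has the same postorder as $E$. The vertices above $y$ in $E_S$ are those above $y$ in $E$, together with the subtrees of the longest run of consecutive siblings which belong to $S$ and end immediately left of $y$. This set increases with $S$, and $v$ is above $v^+$ in $E_S$ if, and only if, $v\in S$. By (\ref{E1}):
\begin{equation}\label{E5}
E_{S'}\leq E_S\;\Longleftrightarrow\;S\subseteq S'.
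\end{equation}

{\it Second step.} Let $E=m_C(G)$, and let $v'\in A_C$, with parent $v$ in $G$. As $\alpha(v')=\alpha(v)$, these two vertices are siblings in $E$. A vertex which lies between them in the reverse postorder of $G$ belongs to the subtree of another child of $v$. Its anchor is $v$ or is above $v$, so differs from $\alpha(v)$. Hence $v'=v^+$ in $E$. Moreover, a vertex with anchor $v'$ is above $v$ in $G$, so comes after $v$ in the reverse postorder. It follows that $G^{A,C}=E_S$, where $S$ is the set of the parents in $G$ of the elements of $A$.\\

{\it Last step.} By the proof of lemma \ref{recursion}, $(B_r(G_1)G_2)^{\emptyset,\emptyset}=B_r(G_2^{\emptyset,\emptyset})G_1^{\emptyset,\emptyset}$, so $m_\emptyset=m$. For $C=\emptyset$, the vertices with a given anchor form a chain of successive first children, ending at a leaf of $G$. So $S(m(G))$ is the set of all the vertices of $G$ which have a child. As $m$ is a bijection, the comparison of (\ref{E3}) for $q=0$ with (\ref{E0}) shows that, for any forest $E$, $\mu(E_S,E)=(-1)^{|S|}$ and $\mu(F,E)=0$ for all the other forests $F$. (These values are classical \cite{Pallo}.) With (\ref{E5}) and the second step, we obtain, for any cut $C$:
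$$\sum_{l_C(G)\leq F\leq m_C(G)}\mu(F,m_C(G))F=\sum_{A\subseteq A_C}(-1)^{|A|}G^{A,C}.$$
We conclude with theorem \ref{main}. $\Box$

\subsection{Primitive elements and size of the inverse matrix}

\begin{cor}\label{sparse}
\begin{enumerate}
\item The elements (\ref{E3}) indexed by trees form a basis of the primitive elements of $(\h,\Delta_q)$.
\item In the undecorated case, the inverse of the Gram matrix in weight $n$ has at most $N_n$ non-zero entries, where:
$$\sum_{n\geq0}N_nz^n=\frac{4}{3+z+\sqrt{1-10z+z^2}}=1+z+4z^2+22z^3+142z^4+1006z^5+\ldots$$
Moreover, $N_n=o\left((5+2\sqrt6)^n\right)$.
\end{enumerate}
\end{cor}

{\bf Proof.} \begin{enumerate}
\item By (\ref{E2}), $\Delta_q(f_G)=\sum_{G_1G_2=G}f_{G_2}\otimes f_{G_1}$.
\item Let $N_n$ be the number of marked forests of weight $n$, and let $\tau$ be the generating series of marked trees. A first child has three possible states and any other child has two. So $\tau=z\left(1+\frac{3\tau}{1-2\tau}\right)$, which gives $\tau=\frac14\left(1-z-\sqrt{1-10z+z^2}\right)$. The series of marked forests is $1/(1-\tau)$. At $z=5-2\sqrt6$, the series $\tau$ converges to $(1-z)/4<1$, so $\sum N_nz^n$ also converges. $\Box$
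\end{enumerate}

{\bf Remark.} The total number of entries is equivalent to $16^n/(\pi n^3)$, whereas $5+2\sqrt6<10$. For $K=\mathbb{Q}$ and $q=1$, $N_n$ also bounds the sum of the absolute values of the entries of the inverse, although the Gram matrix contains the entry $\langle\ta^n,\ta^n\rangle=n!$.

\section{Extension to plane posets}

\subsection{The four-parameter family}

The definitions of this subsection come from \cite{FDef}. A {\it plane poset} $P$ on a finite set $V$ is given by two strict partial orders, {\it below} and {\it left of}, such that two distinct elements are comparable for exactly one of them. Let $h(P)$ be the number of pairs which are comparable for the first order. We attach two total orders to $P$:
\begin{itemize}
\item $x$ is before $y$ in $a(P)$ if $x$ is below or left of $y$.
\item $x$ is before $y$ in $b(P)$ if $x$ is above or left of $y$.
\end{itemize}
The map $P\longmapsto(a(P),b(P))$ is a bijection onto the pairs of total orders on $V$, and we write $P=(a,b)$. In particular, $P$ has no non-trivial automorphism. In the product $P_1P_2$, the elements of $P_1$ are left of those of $P_2$.

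Let $\q=(q_1,q_2,q_3,q_4)\in K^4$. We put $w_P(x,y)=q_1$, $q_2$, $q_3$ or $q_4$, according to whether $x$ is below, above, left of or right of $y$. We denote by $\PP_\q$ the algebra spanned by the isomorphism classes of plane posets, with the coproduct:
$$\Delta_\q(P)=\sum_{V=U\sqcup W}\left(\prod_{x\in U,\,y\in W}w_P(x,y)\right)P_{\mid U}\otimes P_{\mid W}.$$

Assume that $q_2=0$. Compatibility is defined as in definition \ref{bracket}. If $P$ and $Q$ are compatible, we put $[P,Q]=q_1^{h(P)+h(Q)}q_3^iq_4^j$, where $i$ (respectively $j$) counts the pairs such that $x$ is left of $y$ in $P$ and left (respectively right) of $y$ in $Q$. Otherwise, $[P,Q]=0$. The sum over bijections defines a symmetric pairing, and the proof of lemma \ref{product} gives $\langle xy,z\rangle=\langle x\otimes y,\Delta_\q(z)\rangle$. For $\q=(1,0,q,1)$, its restriction to forests is the pairing of the preceding sections.

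\subsection{The dual basis of plane posets}

A {\it packed matrix} is a matrix $M$ with entries $0$ and $1$, with no zero row and no zero column. It defines a plane poset $P(M)$ on the positions of its ones: for two distinct positions, $(i,j)$ is below $(i',j')$ if $i\leq i'$ and $j\leq j'$, and is left of $(i',j')$ if $i<i'$ and $j>j'$.\\

{\bf Notations.} The matrix $\overline{M}$ is obtained by reversing the order of the columns of $M$. The number of rows plus the number of columns is $s(M)$. The numbers of unordered pairs of ones in a same row and in a same column are $\rho(M)$ and $\kappa(M)$.

\begin{theo}\label{posets}
Assume that $q_2=0$ and $q_1\neq0$. The dual basis of the basis of plane posets is given, for $Q$ of cardinality $n$, by:
$$f_Q=q_1^{-\binom n2}\sum_{\substack{M\mbox{\scriptsize\ packed}\\P(M)\simeq Q}}(-1)^{s(M)}\left(\frac{q_4}{q_1}\right)^{\rho(M)}\left(\frac{q_3}{q_1}\right)^{\kappa(M)}P(\overline M).$$
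\end{theo}

We first recall some facts on the weak order. If $u,v$ are total orders on a set of cardinality $n$, let $\Inv(u,v)$ be the set of the unordered pairs on which they disagree, and let $\overline u$ be the reverse of $u$. The weak order based at $e$ is defined by $u\leq_ev$ if $\Inv(e,u)\subseteq\Inv(e,v)$; equivalently, $u$ agrees with $e$ on every pair of $\Inv(u,v)$. Let $\mu_e$ be its M\"obius function. If $u\leq_ev$ and $v$ is obtained by cutting $u$ into $k$ non-empty consecutive blocks and reversing each of them, then $\mu_e(u,v)=(-1)^{n-k}$. In all the other cases, $\mu_e(u,v)=0$ \cite[corollary 3.2.8]{BB}.\\

{\bf Proof.} We assume until the last step that $\q=(1,0,1,q)$.\\

{\it First step.} Let $P=(a,b)$ and $Q=(c,d)$ be plane posets on $V$. We claim that:
\begin{equation}\label{E6}
[P,Q]=\left\{\begin{array}{ll}q^{|\Inv(a,c)|}&\mbox{if }a\leq_bc\mbox{ and }d\leq_c\overline b,\\0&\mbox{otherwise}.\end{array}\right.
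\end{equation}
Both sides are products over pairs. Let $x$ be before $y$ in $b$. The first condition says that if $a$ disagrees with $b$ on this pair, then $c$ also does. The second one says that if $c$ disagrees with $b$, then $d$ agrees with $c$. If $x$ is above $y$ in $P$, they hold exactly when $y$ is left of $x$ in $Q$, and then $a$ and $c$ agree. If $x$ is left of $y$ in $P$, they only exclude that $y$ is below $x$ in $Q$; in the three remaining positions, $a$ and $c$ disagree exactly when $y$ is left of $x$ in $Q$. This proves (\ref{E6}).\\

{\it Second step.} We put $N(Q,P)=q^{|\Inv(a,c)|}\mu_b(c,a)\mu_c(\overline b,d)$. Let $Q'=(c',d')$. If $c\leq_ba\leq_bc'$, then $|\Inv(c,a)|+|\Inv(a,c')|=|\Inv(c,c')|$. So:
\begin{eqnarray*}
\sum_PN(Q,P)[P,Q']&=&q^{|\Inv(c,c')|}\sum_{b\,:\,d'\leq_{c'}\overline b}\mu_c(\overline b,d)\sum_{c\leq_ba\leq_bc'}\mu_b(c,a)\\
&=&\delta_{c,c'}\sum_{d'\leq_c\overline b\leq_cd}\mu_c(\overline b,d)\;=\;\delta_{Q,Q'}.
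\end{eqnarray*}
As in the second step of the proof of theorem \ref{main}, $f_Q$ is the image of $\sum_PN(Q,P)P$ in $\PP_\q$.\\

{\it Third step.} Assume that $\mu_b(c,a)\mu_c(\overline b,d)\neq0$. We call {\it rows} the blocks which are reversed between $c$ and $a$, numbered in the order of $c$. We call {\it columns} the blocks which are reversed between $b$ and $\overline d$, numbered in the order of $b$. On a pair contained in a row, $c$ agrees with $b$, because $c\leq_ba$. On a pair contained in a column, $c$ agrees with $\overline b$, hence with $\overline d$, because $\overline b\leq_cd$. So a row and a column have at most one common element, and $V$ is the set of the ones of a packed matrix $M$.

The same two facts show that $c$ is the lexicographic order on (row, column), and that $\overline d$ is the lexicographic order on (column, row). This means that $Q=P(M)$. We get $a$ by reversing each row in $c$, and $b$ by reversing each column in $\overline d$. This means that $P=P(\overline M)$, each element following its column in the reversal.

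Conversely, the four orders read in this way from any packed matrix satisfy $c\leq_ba$ and $\overline b\leq_cd$, and give $N(Q,P)=(-1)^{s(M)}q^{\rho(M)}$. As an isomorphism from $P(M)$ to $Q$ is unique, the posets $P$ considered here are in bijection with the matrices $M$ such that $P(M)\simeq Q$. The theorem follows for $\q=(1,0,1,q)$.\\

{\it Last step.} If $q_1q_3\neq0$, the bracket for $(q_1,0,q_3,q_4)$ is the bracket for $(1,0,1,q_4/q_3)$ multiplied by $q_3^{\binom n2}(q_1/q_3)^{h(P)+h(Q)}$. So the entries of the inverse matrix are divided by this factor. Moreover:
$$h(P(M))+h(P(\overline M))=\binom n2+\rho(M)+\kappa(M).$$
This gives the announced formula. The relations $\langle f_Q,Q'\rangle=\delta_{Q,Q'}$ are therefore identities in $\mathbb{Z}[q_1^{\pm1},q_3,q_4]$, and they remain true for $q_3=0$. $\Box$\\

{\bf Remarks.} \begin{enumerate}
\item For $q_4=0$, (\ref{E6}) forces $a=c$, and we recover the description of the pairing by the weak order given in \cite{FBr}. In general, each entry of the inverse of the bracket involves two M\"obius functions, with different base points.
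\item The condition $a\leq_bc$ says that $c$ is a linear extension of $P$. That these form an interval of the weak order is due to Bj\"orner and Wachs \cite{BW}.
\end{enumerate}

\subsection{Elimination of the second parameter}

Let ${\cal S}_{q_3,q_4}$ be the space spanned by the isomorphism classes of pairs $(c,b)$ of total orders on a finite set. We give it the following product and coproduct, which deform those of the Hopf algebra of permutations:
$$(c_1,b_1)(c_2,b_2)=\sum_cq_3^{i}q_4^{j}\,(c,b_1b_2),\hspace{1cm}
\Delta(c,b)=\sum_{c=c_1c_2}(c_1,b_{\mid c_1})\otimes(c_2,b_{\mid c_2}).$$
In the product, $c$ runs over the shuffles of $c_1$ and $c_2$, and $i$ (respectively $j$) counts the pairs $x\in c_1$, $y\in c_2$ with $x$ before (respectively after) $y$ in $c$. We define $\Theta_\q:\PP_\q\longrightarrow{\cal S}_{q_3,q_4}$ by a sum over all the total orders $c$ on $P$:
$$\Theta_\q(P)=\sum_c\left(\prod_{x\mbox{\scriptsize\ before }y\mbox{\scriptsize\ in }c}w_P(x,y)\right)(c,b(P)).$$
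For $q_2=0$, this is a weighted form of the sum over linear extensions used in \cite{FDef}. We shall need Zagier's determinant \cite{Zagier}, whose use for morphisms of this kind can be found in \cite{AM}. With $e_k=\frac{n!(n-k+1)}{k(k-1)}$, and $a,c$ running over the total orders on $\{1,\ldots,n\}$, it reads:
\begin{equation}\label{E7}
\det\left(z^{|\Inv(a,c)|}\right)_{a,c}=\prod_{k=2}^n\left(1-z^{k(k-1)}\right)^{e_k}.
\end{equation}

\begin{prop}\label{theta}
$\Theta_\q$ respects the products and the coproducts. In degree $n$, its determinant is, up to a sign:
$$\prod_{k=2}^n\left((q_1q_3)^{\binom k2}-(q_2q_4)^{\binom k2}\right)^{e_k}.$$
\end{prop}

{\bf Proof.} We have $b(P_1P_2)=b(P_1)b(P_2)$. A total order $c$ on $P_1P_2$ is a shuffle of its two restrictions, and a pair $x\in P_1$, $y\in P_2$ contributes $q_3$ or $q_4$, according to whether $x$ is before or after $y$. So $\Theta_\q$ is multiplicative. A total order with a factorisation $c=c_1c_2$ is a decomposition $V=U\sqcup W$ with a total order on each part, and the pairs of $U\times W$ contribute the coefficient of $\Delta_\q$. So $\Theta_\q$ respects the coproducts.

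Let $n\geq2$. Taking for $b$ the usual order of $\{1,\ldots,n\}$, the two bases are indexed by the orders $a$ and $c$. In the entry $(a,c)$, a pair contributes $q_3$ if it is inverted by none of them, $q_4$ if it is inverted by $c$ only, $q_2$ if it is inverted by $a$ only, and $q_1$ if it is inverted by both. It is enough to consider indeterminate parameters over $\mathbb{Q}$. Let $z$ be a square root of $q_2q_4/(q_1q_3)$. We put $\lambda_0=1$, $\lambda_1=q_2/(q_3z)$, $\nu_0=q_3$ and $\nu_1=q_4/z$, so that:
$$q_3=\lambda_0\nu_0,\hspace{5mm}q_4=\lambda_0\nu_1z,\hspace{5mm}q_2=\lambda_1\nu_0z,\hspace{5mm}q_1=\lambda_1\nu_1.$$
Our matrix is then the matrix of (\ref{E7}), multiplied on both sides by diagonal matrices. A given pair is inverted by half of the orders, so the product of their determinants is $(q_1q_3)^{\binom n2n!/2}$. We conclude with $\sum_k\binom k2e_k=\binom n2n!/2$. $\Box$

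\begin{theo}\label{four}
Assume that $(q_1,q_2)\neq(0,0)$, $(q_3,q_4)\neq(0,0)$, and that no integer $p\geq1$ satisfies both $q_1^p=q_2^p$ and $q_3^p=q_4^p$. Then there is a graded isomorphism of algebras and coalgebras from $\PP_\q$ to $\PP_{(1,0,q_3,q_4)}$. In particular, $\PP_\q$ has a symmetric, non-degenerate Hopf pairing.
\end{theo}

{\bf Proof.} The exchange of below and above is an isomorphism from $\PP_\q$ to $\PP_{\q'}$, where $\q'=(q_2,q_1,q_3,q_4)$. Assume that neither $\Theta_\q$ nor $\Theta_{\q'}$ is bijective. By proposition \ref{theta}, taking a common multiple of two exponents, there is $p\geq 1$ such that the scalars $u_i=q_i^p$ satisfy:
$$u_1u_3=u_2u_4,\hspace{1cm}u_2u_3=u_1u_4.$$
This is a linear system with the non-zero solution $(u_3,u_4)$, so $u_1^2=u_2^2$. Symmetrically, $u_3^2=u_4^2$. This contradicts the hypothesis for the integer $2p$. So $\PP_\q$ is isomorphic to ${\cal S}_{q_3,q_4}$.

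The parameters $(1,0,q_3,q_4)$ also satisfy the hypothesis, so $\PP_{(1,0,q_3,q_4)}$ is isomorphic to ${\cal S}_{q_3,q_4}$ as well. Its pairing is non-degenerate by theorem \ref{posets}, and we transport it to $\PP_\q$. $\Box$\\

{\bf Remarks.} \begin{enumerate}
\item For $q_2\neq0$, the transported pairing need not be the pairing of \cite{FDef}, and we make no claim about the latter.
\item The hypothesis on roots of unity cannot be removed. $\PP_{(1,1,1,1)}$ is cocommutative and not commutative, so it is not self-dual. Let $\omega$ be a root of unity of order $p\geq2$, and $\q=(1,\omega,1,\omega)$. For any $P$ of cardinality $p$, the coefficient of $\ta^{\otimes p}$ in the iterated coproduct of $P$ is
$$\sum_c\omega^{|\Inv(a(P),c)|}=\prod_{k=1}^p(1+\omega+\ldots+\omega^{k-1})=0.$$
So the graded dual of $\PP_\q$ has a non-zero nilpotent element. As $\PP_\q$ is a free algebra \cite{FDef}, it is not self-dual.
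\end{enumerate}

\end{document}
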